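\documentclass[10pt,twocolumn,english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Asymptotic freedom in Ho\v{r}ava-Lifshitz gravity with interacting matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-loop RG flow of projectable Ho\v{r}ava-Lifshitz gravity in $3+1$ dimensions coupled to a finite number $n$ of interacting Lifshitz scalars. Graviton loops and all marginal couplings allowed by the symmetries are retained. For $n=11,19,27,\ldots$ and all multiples of these numbers we establish a line of asymptotically free fixed points, one for each value of $\lambda$ in the unitary range. They are approached at positive Newton's constant and all their propagators are stable. Any stable gravitational potential can be connected to this line by a suitable choice of the other couplings. The ratio of graviton to matter frequencies flows to zero, so that the fixed point action can be determined without a large--$n$ expansion. In particular, asymptotic freedom places no upper bound on the number of scalar fields.
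\end{abstract}

\maketitle

\paragraph*{Introduction.}
General relativity is a successful effective theory, but its perturbative quantization requires counterterms which are absent from the classical action \cite{tHooft}. A field theory of gravity valid at all energies must therefore rest on a different fixed point of the renormalization group (RG). It must also keep this fixed point when matter is added.

Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} proposes a free fixed point with anisotropic scaling,
\be
t \to b\, t\, , \qquad x \to b^{1/z}\, x\, ,
\ee
where $z$ equals the number $d$ of spatial dimensions. For projectable Ho\v{r}ava-Lifshitz (pHL) gravity this proposal was tested by D'Odorico, Saueressig and Schutten \cite{DSS}. They integrated out $n$ minimally coupled Lifshitz scalars, dropped the graviton loops at large $n$, and found an anisotropic Gaussian fixed point (aGFP) with kinetic coupling $\lambda=1/d$. This point attracts the flow in the UV only if Newton's constant is negative, and in $d=3$ its graviton propagator is unstable. For positive Newton's constant the flow ends in a Landau pole \cite{DSS,DGS}. It was suggested in \cite{DSS} that graviton loops remove these defects, and that this imposes an upper bound on $n$.

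Pure pHL gravity is by now much better understood. It is renormalizable \cite{Ren,RenBF}, and it is asymptotically free in $2+1$ dimensions \cite{AF2}. In $3+1$ dimensions its one-loop beta functions were obtained in \cite{BHS,BKS}. A numerical classification of their zeros at finite potential couplings gave isolated asymptotically free fixed points, all with $\lambda<1/3$ or $\lambda=\infty$ \cite{BKSflow}. These works contain no matter. Coupling the two sectors adds the matter dispersion relations, non-minimal couplings and graviton-induced self-interactions to the flow, and each of these may spoil the UV limit. To our knowledge, asymptotic freedom has not been established for any such system.

In this letter we establish it, at one loop, in $3+1$ dimensions. We give the scalars a cubic interaction which makes their dispersion coefficients grow faster than $\ln k$, where $k$ is the RG scale. The screening of Newton's constant is inversely proportional to these coefficients, so it saturates and the Landau pole disappears. At the same time the gravitons become slow compared to the scalars. Their loops are then suppressed as in the Born--Oppenheimer expansion \cite{BO}, and the gravitational potential is induced by matter, in the spirit of \cite{Sakharov}. The small parameter is a running ratio of frequencies, and $n$ is kept finite.

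Derivative interactions and running dispersion relations of Lifshitz scalars in flat space have been studied in \cite{IRS,FIIK,GGHY}. The power counting of our matter sector is that of cubic scalar theory in six dimensions \cite{MW}.

\paragraph*{Setup.}
We work in Euclidean signature with $d=z=3$, lapse $N=1$, shift $N^i$ and spatial metric $\sigma_{ij}$. We write $D_i$ for the spatial covariant derivative, $\Delta\equiv-D^iD_i$ and $\dot\phi\equiv(\p_t-N^i\p_i)\phi$.

Fix an integer $m\ge1$. The $n=8m+3$ real scalars form three quaternionic multiplets,
\be
\phi_1,\phi_2\in\mathbb H^m\, , \qquad \phi_3\in{\rm Im}\,\mathbb H\, ,
\ee
with $(n_1,n_2,n_3)=(4m,4m,3)$ real components. In terms of $\psi_A\equiv\Delta\phi_A$ the cubic interaction is
\be
I \equiv {\rm Re}\,\big(\psi_1^\dagger\,\psi_3\,\psi_2\big)=\psi_3^a\;\psi_1^T\,T^a\,\psi_2\, .
\ee
The real antisymmetric $4m\times4m$ matrices $T^a$ represent left multiplication by the imaginary units and obey $\{T^a,T^b\}=-2\delta^{ab}$.

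Besides foliation preserving diffeomorphisms, parity and time reversal, we impose invariance under constant shifts of the scalars and under the following symmetries of $I$: joint $O(m)$ rotations of $\phi_1$ and $\phi_2$; the maps $\phi_{1,2}\to q\phi_{1,2}q'$, $\phi_3\to q\phi_3\bar q$ with unit quaternions $q,q'$; and a change of sign of any two multiplets. The multiplets are then irreducible and inequivalent. Hence the action has no term linear in $\phi$, and its flat-space quadratic part is diagonal in $A$.

The most general marginal action with these symmetries is
\be\label{action}
\begin{split}
S=\frac1g\int dt\,d^3x\sqrt\sigma\,\Big[&\,\frac{K_{ij}K^{ij}-\lambda K^2}{2\eps^2}\\
&+\sum_A\frac{|\dot\phi_A|^2}{2\alpha_A^2}+U\Big]\, ,
\end{split}
\ee
where
\be\label{pot}
\begin{split}
U=&\,\tfrac12V+\tfrac12\sum_A\big(|D\psi_A|^2+\xi_AR\,|\psi_A|^2\big)\\
&+I+\sum_r w_r\,O_r\, ,\\
V=&\,\nu_1R^3+\nu_2RR_{ij}R^{ij}+\nu_3R^i_jR^j_kR^k_i\\
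&+\nu_4\,(D_iR)^2+\nu_5\,(D_iR_{jk})^2\, .
\end{split}
\ee
The finitely many $O_r$ complete a basis of six-derivative invariants. They vanish at $\phi=0$ and do not enter the flat-space propagators. We have used rescalings of $t$ and $\phi_A$, together with the definition of $g$, to fix the coefficients of $|D\psi_A|^2$ and $I$ and to set $\alpha_1=1$. Relevant operators do not affect the running of marginal couplings and are omitted.

In the variables $t'=\eps t$, $N'^i=N^i/\eps$ the gravitational part of \eqref{action} is the action of \cite{BKS} with Newton's constant $G=g\eps$. The essential gravitational coupling is therefore
\be\label{cG}
\cG\equiv G/\sqrt{\nu_5}=g\,\eps/\sqrt{\nu_5}\, .
\ee
The spectrum contains neither ghosts nor unstable modes if $g,\eps,\alpha_A>0$ and \cite{Ren}
\be\label{stable}
\lambda\notin[\tfrac13,1]\, ,\quad \nu_5>0\, ,\quad 8\nu_4+3\nu_5>0\, .
\ee
We call this the stable domain.

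\paragraph*{Beta functions.}
We use the regular background gauges of \cite{Ren,BKS}, written in the time $t'$. Their two parameters, which we call $\varsigma$ and $\varkappa$, are held fixed with $\varsigma>0$ and $(1-\lambda)(1+\varkappa)>0$. All propagators, including those of the scalars, are then regular, and the divergences are local and invariant \cite{Ren,RenBF}. We write the logarithmic one-loop divergence as
\be
\Gamma_{\rm div}=-\frac{\ln(\Lambda/k)}{2\pi^2}\int dt\,d^3x\sqrt\sigma\;\cB
\ee
and introduce the RG time $\tau$ by
\be\label{tau}
d\tau\equiv \frac{g}{2\pi^2}\, d\ln k\, .
\ee
Raising $k$ adds $\cB\,d\tau$ to the bracket in \eqref{action}. Since $\cB$ does not depend on $g$, the other couplings obey an autonomous system in $\tau$.

\emph{Graviton loops.} We first show that
\be\label{structure}
\cB=\cB_0+\eps\,\Big[\frac{z_1K_{ij}K^{ij}-z_2K^2}{\eps^2}+\cB_1\Big]\, .
\ee
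Here $\cB_0$ is the potential generated by scalar loops on a fixed static metric. It is independent of $\eps,\lambda,\nu_a$. The term $\cB_1$ is a linear combination of the $|\dot\phi_A|^2$ and the operators in $U$. Its coefficients and $z_{1,2}$ are analytic in all couplings on the stable domain, and they \emph{extend analytically through $\eps=0$}. Two classes of backgrounds suffice to determine all terms.

(a) Take $\phi=0$ and an arbitrary metric. The Hessian is block diagonal. The gravitational and ghost blocks are those of pure gravity, and in the time $t'$ they do not contain $\eps$. Since $dt'=\eps\,dt$ and $K'_{ij}=K_{ij}/\eps$, they give extrinsic curvature terms proportional to $1/\eps$ and potential terms proportional to $\eps$. The scalar block does not contain $\eps$ in the time $t$. It contributes to $\cB_0$, and at order $\eps$ to $z_{1,2}$. This proves \eqref{structure} for the $\phi$-independent terms.

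(b) Take a static metric, $N^i=0$ and $\phi=\beta t+\varphi(x)$ with constant $\beta$. By the shift symmetry the Hessian is time independent, so a single frequency $\omega$ runs around the loop. The ghosts do not couple to $\phi$. Loops containing only scalar lines do not depend on $\beta$ and give the rest of $\cB_0$.

For the remaining loops we use the gauge-fixed Hessian of pure gravity on a static background, eq.~(2.17) of \cite{BKS}. Metric and shift decouple. Up to a factor containing no time derivatives, the operator for each is $-\p_{t'}^2$ plus a spatial differential operator. In flat space the latter is diagonalizable with eigenvalues $c\,p^6$, where $p$ is the momentum and $c$ is one of the positive numbers
\be\label{cs}
\begin{gathered}
\nu_5\, ,\qquad \nu_s\equiv\tfrac{\lambda-1}{3\lambda-1}\,(8\nu_4+3\nu_5)\, ,\\
1/(2\varsigma)\, ,\qquad (1-\lambda)(1+\varkappa)/\varsigma\, .
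\end{gathered}
\ee
Expanded around flat space, a gravitational line is thus a sum of products of factors $\eps^2/(\omega^2+\eps^2cp^6)$, with coefficients independent of $\omega$ and $\eps$. Likewise a scalar line is built from factors $1/(\omega^2+\alpha_A^2p^6)$.

The vertices joining these lines come from the matter action. They are polynomial in $\eps$, which enters only through $N^i=\eps N'^i$. They carry at most one time derivative on a scalar leg and none on a gravitational leg. To extract the logarithm we Taylor expand in the external momenta and set $p=1$. Every loop with a gravitational line then reduces to finitely many integrals
\be\label{J}
J=\int d\omega\,\prod_{i=1}^{l}\frac{\eps^2}{\omega^2+\eps^2c_i}\;
\frac{\omega^j}{\prod_{i=1}^{l'}(\omega^2+\alpha_{A_i}^2)}
\ee
with $l\ge1$ and $0\le j\le2l'$, multiplied by analytic coefficients.

The last factor in \eqref{J} is bounded, so the substitution $\omega=\eps\omega'$ gives $J=O(\eps)$. By the residue theorem, $J$ is also a rational function of $\eps$, $\sqrt{c_i}$ and $\alpha_A$. Its denominator is a product of distances between poles in opposite half-planes, namely
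\be
\eps(\sqrt{c}+\sqrt{c'})\, ,\quad \alpha_A+\eps\sqrt c\, ,\quad \alpha_A+\alpha_B\, .
\ee
Only an overall power of $\eps$ can vanish at $\eps=0$, and the bound shows that it cancels. Hence $J/\eps$ is analytic there, which completes the proof of \eqref{structure}.

\emph{Scalar loops.} We need $\cB_0$ explicitly only at $w_r=0$. The scalar background then enters solely through the Hessian $W$ of $I(\psi)$. Its contribution to the effective action is $\frac12{\rm Tr}\ln(1+\cP W)$, where
\be
\cP_A=\Delta\big[\,\omega^2/\alpha_A^2+\Delta(\Delta+\xi_AR)\Delta\big]^{-1}\Delta
\ee
is the propagator of $\psi_A$. The divergence is therefore a local functional of $\sigma_{ij}$ and $\psi_A$, and we may treat $\psi_A$ as an arbitrary external field of dimension two.

In what follows $(A,B,C)$ is a permutation of $(1,2,3)$. The diagonal blocks of $W$ vanish. The block $W_{12}$ is $\psi_3^aT^a$, while $W_{13}$ and $W_{23}$ have columns $T^a\psi_2$ and $-T^a\psi_1$. Using $\sum_bT^bT^aT^b=T^a$ one finds
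\be\label{traces}
\begin{split}
{\rm tr}\,W_{BC}W_{CB}&=f_A\,|\psi_A|^2\, ,\quad f_A=(3,3,4m)\, ,\\
{\rm tr}\,W_{12}W_{23}W_{31}&=-I\, .
\end{split}
\ee
By dimensional analysis it follows that
\be\label{B0}
\begin{split}
\cB_0=&\,\tfrac12\sum_A\big(\gamma_A|D\psi_A|^2+\chi_AR\,|\psi_A|^2\big)\\
&+\gamma_I\,I+\tfrac12\sum_An_A\,\alpha_A\,P(\xi_A)\, ,
\end{split}
\ee
where $P$ depends only on the metric. In particular, scalar loops do not generate the $O_r$. To give the coefficients we define
\be
\begin{gathered}
\theta_{BC}\equiv\frac{\alpha_B}{\alpha_B+\alpha_C}\, ,\qquad
H_A\equiv\frac{\alpha_B\alpha_C}{\alpha_B+\alpha_C}\, ,\\
e_A\equiv1-9\,\theta_{BC}\,\theta_{CB}\, .
\end{gathered}
\ee

In flat space $\cP_A=\alpha_A^2p^4/(\omega^2+\alpha_A^2p^6)$. After the frequency integration, the bubble with external momentum $\vec q$ adds to the potential
\be
-\frac{f_A}{4}\,|\psi_A|^2\int\!\frac{d^3p}{(2\pi)^3}\,
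\frac{\alpha_B\alpha_C\;p\,p'}{\alpha_Bp^3+\alpha_Cp'^3}\, ,
\ee
with $p'=|\vec p+\vec q\,|$. The angular average of a function $F(p')$ is $F+q^2(pF)''/(6p)+O(q^4)$. The $q^2$ term of the integrand is thus $H_Ae_A\,q^2/(3p^3)$, so that
\be\label{gammaA}
\gamma_A=\tfrac16\,f_A\,H_A\,e_A\, .
\ee
This is negative for equal frequencies. It is positive when $\alpha_B$ and $\alpha_C$ differ by more than a factor
\be
x_0\equiv\tfrac12(7+3\sqrt5)=6.854\ldots
\ee

For $\chi_A$ we take constant $\psi_A$ on a three-sphere. The eigenvalues of $\Delta$ are $\mu=p^2-R/6$, and for the logarithmic divergence the mode sum per unit volume is $\int p^2dp/(2\pi^2)$. With $\rho_B\equiv\sqrt{\mu+\xi_BR}$ the integrand of the bubble becomes
\be
\frac{\alpha_B\alpha_C\;\mu}{\rho_B\rho_C\,(\alpha_B\rho_B+\alpha_C\rho_C)}\, .
\ee
Its term of order $R/p^3$ gives
\be\label{chiA}
\begin{split}
\chi_A=\tfrac16\,f_AH_A\Big[\,\tfrac14&-\tfrac32(1+\theta_{BC})\,\xi_B\\
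&-\tfrac32(1+\theta_{CB})\,\xi_C\Big]\, .
\end{split}
\ee

The triangle adds ${\rm tr}\,(W_{12}W_{23}W_{31})\int\cP_1\cP_2\cP_3$ to the potential. Performing the frequency integral and using \eqref{traces},
\be\label{gammaI}
\gamma_I=\frac{\alpha_1\alpha_2\alpha_3\,(\alpha_1+\alpha_2+\alpha_3)}
{2(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)(\alpha_3+\alpha_1)}\, .
\ee
The quaternions were chosen to make this coefficient positive and of the right size.

Finally, $P$ follows from the zero-point energy $\frac\alpha2{\rm Tr}\,(\Delta^3+\xi\Delta R\Delta)^{1/2}$ of one scalar. The terms of order $\xi^0$ and $\xi^1$ are $\frac\alpha2{\rm Tr}\,\Delta^{3/2}$ and $\frac{\alpha\xi}4{\rm Tr}\,R\Delta^{1/2}$. By a Mellin transform, the coefficient of $\ln(\Lambda/k)/(2\pi^2)$ in $\Delta^s(x,x)$ is $\sqrt\pi\,a_{2s+3}/(2\Gamma(-s))$. The standard heat-kernel coefficients in three dimensions are \cite{Gilkey,DSS}
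\be
\begin{split}
a_4=&\,\tfrac1{120}R^2+\tfrac1{60}R_{ij}R^{ij}-\tfrac1{30}\Delta R\, ,\\
a_6=&-\tfrac1{336}(D_iR)^2-\tfrac1{840}(D_iR_{jk})^2-\tfrac1{560}R^3\\
&+\tfrac1{105}RR_{ij}R^{ij}-\tfrac1{180}R^i_jR^j_kR^k_i\, ,
\end{split}
\ee
with total derivatives dropped in $a_6$. The orders $\xi^2$ and $\xi^3$ are given by the bubble and triangle above, evaluated for $W=\xi R$, equal frequencies and $\xi=0$ on the internal lines. They carry additional symmetry factors $\frac12$ and $\frac16$. Altogether
\be\label{P}
\begin{split}
P(\xi)=&-\tfrac38\,a_6+\tfrac18\,\xi\,R\,a_4\\
&+\tfrac1{96}\,\xi^2\big[R^3-5(D_iR)^2\big]-\tfrac1{16}\,\xi^3R^3\, .
\end{split}
\ee
At $\xi=0$ this is the induced potential of \cite{DSS}. On the sphere it reduces to $-\frac1{48}(\xi-\frac16)^2(3\xi+\frac12)R^3$, in agreement with a direct expansion of the exact frequencies $\alpha\mu\sqrt{\mu+\xi R}$.

\emph{Flow equations.} After each RG step the normalization of \eqref{action} has to be restored. Let $\kappa_0,\kappa_A,Z_A,y$ be the coefficients of $\frac12K_{ij}K^{ij}$, $\frac12|\dot\phi_A|^2$, $\frac12|D\psi_A|^2$ and $I$ in an arbitrarily normalized Lagrangian, and set $Y\equiv Z_1Z_2Z_3/y^2$. Rescaling $t$ and $\phi_A$ brings it to the form \eqref{action} with
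\be
g=\frac1Y\sqrt{\frac{Z_1}{\kappa_1}}\, ,\quad
\eps^2=\frac{Y\kappa_1}{\kappa_0Z_1}\, ,\quad
\alpha_A^2=\frac{Z_A\kappa_1}{\kappa_AZ_1}\, ,
\ee
and $\frac12V$ is the purely gravitational potential divided by $Y$. By \eqref{structure}, the relative changes of $\kappa_0$ and $\kappa_A$ are of order $\eps$. Thus $\p_\tau\ln g$, $\p_\tau\ln\eps$ and the $\tau$-derivatives of all other couplings are analytic at $\eps=0$. At $\eps=w_r=0$ they take the values
\be\label{flow}
\begin{split}
\p_\tau\ln g&=\tfrac12\gamma_1-\Theta\, ,\\
\p_\tau\ln\eps&=\tfrac12(\Theta-\gamma_1)\, ,\\
\p_\tau\ln\alpha_A&=\tfrac12(\gamma_A-\gamma_1)\, ,\\
\p_\tau\xi_A&=\chi_A-\gamma_A\,\xi_A\, ,\\
\p_\tau V&=\textstyle\sum_An_A\alpha_AP(\xi_A)-\Theta\,V\, ,\\
\p_\tau\lambda&=\p_\tau w_r=0\, ,
\end{split}
\ee
where $\Theta\equiv\p_\tau\ln Y=\gamma_1+\gamma_2+\gamma_3-2\gamma_I$.

\paragraph*{Fixed points.}
A fixed point of \eqref{flow} requires $\gamma_1=\gamma_2=\gamma_3\equiv\gamma$. In terms of $Q\equiv\gamma_I/\gamma$ one then has
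\be\label{rates}
\begin{gathered}
\p_\tau\ln g=-\tfrac12(5-4Q)\,\gamma\, ,\\
\p_\tau\ln\eps=-(Q-1)\,\gamma\, ,\qquad \Theta=(3-2Q)\,\gamma\, .
\end{gathered}
\ee
Both $g$ and $\eps$ decrease towards the UV if
\be\label{window}
\gamma>0\, ,\qquad 1<Q<\tfrac54\, .
\ee
We now construct such a point for every $m$.

\emph{Frequencies.} Write $\alpha_2=u$, $\alpha_3=uv$ and
\be
b(x)\equiv\frac{x}{1+x}\,\Big[1-\frac{9x}{(1+x)^2}\Big]\, .
\ee
On $[x_0,\infty)$ both factors increase, and $b$ rises from $0$ to $1$. Eq.~\eqref{gammaA} gives $\gamma_1=\frac12u\,b(v)$, $\gamma_2=\frac12b(uv)$ and $\gamma_3=\frac23m\,b(u)$. These agree if
\be\label{uv}
u=b^{-1}\Big(\frac{3\,b(uv)}{4m}\Big)\, ,\qquad v=b^{-1}\Big(\frac{b(uv)}{u}\Big)\, .
\ee
Now $b(38)=\frac{44802}{59319}>\frac34$ and $b(9)=\frac{171}{1000}>1/x_0$. The right-hand sides therefore map the rectangle
\be\label{box}
x_0\le u\le38\, ,\qquad x_0\le v\le9
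\ee
continuously into itself, and Brouwer's theorem provides a solution. It has $\alpha_3\ge x_0^2>46$, so $\gamma=\frac12b(\alpha_3)>0$.

From \eqref{gammaI},
\be
Q=\frac{u}{1+u}\Big(1+\frac1{u+\alpha_3}\Big)\Big(1+\frac{9\alpha_3}{\alpha_3^2-7\alpha_3+1}\Big)\, .
\ee
Because $v\le9$, the last factor exceeds $1+9/\alpha_3\ge1+1/u$. Hence $Q>1$. The product of the first two factors is less than one, and the last is less than $1+9/(\alpha_3-7)<\frac54$. This proves \eqref{window}.

\emph{Non-minimal couplings.} By \eqref{gammaA} and \eqref{chiA}, the conditions $\p_\tau\xi_A=0$ form the linear system $\sum_BM_{AB}\,\xi_B=\frac14$, with
\be
M_{AA}=e_A\, ,\qquad M_{AB}=\tfrac32(1+\theta_{BC})\, .
\ee
On \eqref{box} one has $0.1\le\theta_{23}<0.128$, $0<\theta_{13}<0.021$ and $0.025<\theta_{12}<0.128$. Correspondingly $0\le e_1\le0.19$, $0.8<e_2<1$ and $0\le e_3<0.8$. We compare $M$ with the matrix
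\be
\begin{split}
M_0&=\frac1{10}\begin{pmatrix}1&17&28\\15&9&30\\16&29&4\end{pmatrix} ,\\
M_0^{-1}&=\frac5{2409}\begin{pmatrix}-278&248&86\\140&-148&130\\97&81&-82\end{pmatrix} .
\end{split}
\ee
The absolute row sums of $M-M_0$ are at most $0.2$, $0.2$ and $0.6$. In the maximum norm this gives $\|M_0^{-1}(M-M_0)\|<\frac13$, while $\|M_0^{-1}\|<\frac43$. Thus $M$ is invertible and $\|M^{-1}\|<2$. Since row $A$ of $M$ sums to $\frac92+e_A$,
\be
\sum_BM_{AB}\big(\xi_B^*-\tfrac1{20}\big)=\tfrac1{20}\big(\tfrac12-e_A\big)\, .
\ee
The right-hand side has modulus at most $\frac1{40}$, and we conclude that
\be\label{xi}
0<\xi_A^*<\tfrac1{10}\, .
\ee

\emph{Gravitational potential.} The remaining equation in \eqref{flow} is linear and has $\Theta>0$. We obtain a line of fixed points,
\be\label{aGFP}
\begin{split}
{\rm aGFP:}\qquad & g^*=\eps^*=w_r^*=0\, ,\quad \lambda^*\notin[\tfrac13,1]\, ,\\
& V_*=\frac1\Theta\sum_An_A\,\alpha_A^*\,P(\xi_A^*)\, .
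\end{split}
\ee
The derivative terms in \eqref{P} give
\be\label{nus}
\begin{split}
\nu_5^*&=\frac1{2240\,\Theta}\sum_An_A\,\alpha_A^*\, ,\\
8\nu_4^*+3\nu_5^*&=\frac1{2240\,\Theta}\sum_An_A\,\alpha_A^*\,h(\xi_A^*)\, ,
\end{split}
\ee
with $h(\xi)\equiv23-\frac{224}3\xi-\frac{2800}3\xi^2$. By \eqref{xi}, $h(\xi_A^*)>h(\frac1{10})=\frac{31}5$. Hence $V_*$ satisfies \eqref{stable}.

For orientation, the smallest model, $n=11$, has $\alpha_2^*\approx32.6$, $\alpha_3^*\approx234$, $Q\approx1.013$ and $\xi_A^*\approx(0.023,\,0.059,\,0.053)$. These values are not used in the argument.

\paragraph*{Asymptotic freedom.}
Gravity is dynamical only for $\eps>0$. There graviton loops contribute to the flow and generate the couplings $w_r$. Our main result is that the line \eqref{aGFP} is reached from this region.

\emph{Let $n=8m+3$ with $m\ge1$, and let $\lambda,\nu_1,\ldots,\nu_5$ be any couplings satisfying \eqref{stable}. For every sufficiently small $\eps>0$ there are matter couplings $\alpha_A,\xi_A,w_r$ with the following property. For any initial $g>0$, the complete one-loop flow starting from these values exists for all larger $k$, stays in the stable domain and converges to a point of \eqref{aGFP}. As $k\to\infty$,}
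\be\label{asym}
\begin{split}
g&\simeq\frac{4\pi^2}{(5-4Q)\,\gamma\,\ln k}\, ,\\
\cG&\simeq{\rm const}\times(\ln k)^{-(3-2Q)/(5-4Q)}\, ,
\end{split}
\ee
\emph{with a positive constant and $1<Q<\frac54$.}

To prove this, consider the $\tau$-flow of all couplings except $g$. It is analytic across the hyperplane $\eps=0$, which is invariant. On this hyperplane $\lambda$ does not run and does not enter the other equations, and the flow of the matter couplings is independent of $V$.

By \eqref{rates}, $d\eps$ is a left eigenvector of the stability matrix at \eqref{aGFP}, with the negative eigenvalue $-(Q-1)\gamma$. The subspace belonging to eigenvalues with negative real part is therefore not contained in $\eps=0$. The other eigenvalues are those of the flow within $\eps=0$, so the spectrum is the same along the whole line.

We now use the stable manifold theorem \cite{HPS}. It states that the trajectories converging exponentially to an equilibrium form a smooth manifold tangent to this subspace, whatever the other eigenvalues are. Since the spectrum is constant, these manifolds depend smoothly on $\lambda^*$. Their union $\cS$ is a smooth immersed invariant manifold. Near the line, $d\eps$ does not vanish on its tangent spaces.

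Next let $\cZ$ be the set on which $\eps=0$, the matter couplings have their fixed point values, and $\lambda,\nu_a$ are subject only to \eqref{stable}. On $\cZ$ the flow is
\be
V(\tau)=V_*+e^{-\Theta\tau}\,\big(V(0)-V_*\big)\, .
\ee
It respects \eqref{stable}, because the conditions on $\nu_a$ are convex. Thus $\cZ\subset\cS$. Along $\eps=0$ the flow multiplies $d\eps$ by a nonzero factor, so $\cS$ is transverse to this hyperplane at every point of $\cZ$. Since $\lambda,\nu_a$ are coordinates on $\cZ$, the map
\be
(\eps,\lambda,\nu_1,\ldots,\nu_5):\;\cS\to\mathbb R^7
\ee
is a submersion at these points. Its image therefore contains $(\eps,\lambda,\nu_a)$ for all small $\eps>0$, and a preimage supplies the required matter couplings. Along the corresponding trajectory $\eps$ remains positive.

Finally, convergence on $\cS$ is exponential, so the corrections to \eqref{rates} are integrable in $\tau$. Up to factors tending to positive constants, $g=e^{-(5-4Q)\gamma\tau/2}$ and $\eps=e^{-(Q-1)\gamma\tau}$. By \eqref{tau}, $\ln k=2\pi^2\int d\tau/g$ diverges as $\tau\to\infty$. Eliminating $\tau$ and using \eqref{cG} gives \eqref{asym} and completes the proof.

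The same proof applies to $j$ copies of the matter sector, each with its own symmetry group, if we also impose invariance under permutations of the copies. Interactions between copies are among the $O_r$, and the only change in \eqref{flow} is $n_A\to jn_A$. The result therefore holds for
\be\label{ns}
n=j\,(8m+3)\, ,\qquad j,m\ge1\, .
\ee
These integers have density one, since the reciprocals of the primes congruent to $3$ modulo $8$ have a divergent sum.

\paragraph*{Flat space propagators.}
Expand \eqref{action} around flat space and rescale all fluctuations by $\sqrt g$. The propagators of the transverse traceless graviton, the scalar graviton and the matter fields are then proportional to
\be
\frac{\eps^2}{\omega^2+\eps^2\nu_5\,p^6}\, ,\;\;
\frac{\eps^2}{\omega^2+\eps^2\nu_s\,p^6}\, ,\;\;
\frac{\alpha_A^2}{\omega^2+\alpha_A^2\,p^6}\, .
\ee
By \eqref{cs} and \eqref{nus}, $\nu_5$ and $\nu_s$ have positive limits, so the instability found in \cite{DSS} is absent. In the time $t'$ both gravitational modes keep finite, nonzero $z=3$ dispersion relations. The limit $\eps\to0$ means only that they become slow relative to the scalars. Loops of scalars are controlled by $g$ and, by \eqref{structure}, loops containing gravitons by $g\eps$. Both parameters vanish in the UV.

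\paragraph*{Detailed balance.}
Detailed balance would make $V$ proportional to the square of the Cotton tensor \cite{Horava}, for which $8\nu_4+3\nu_5=0$. Eq.~\eqref{nus} excludes this for all the models considered. The violation of detailed balance observed at large $n$ in \cite{DSS} thus persists at finite $n$. Here it is what gives the scalar graviton its stable dispersion relation.

\paragraph*{Conclusions.}
We have shown that pHL gravity in $3+1$ dimensions coupled to interacting Lifshitz scalars is asymptotically free at one loop for every $n$ of the form \eqref{ns}. Compared with \cite{DSS,DGS}, $n$ is finite, graviton loops and the running of the matter sector are included, Newton's constant is positive and the propagators are stable. Once the scalars interact, there is no upper bound on their number. Compared with the isolated fixed points of pure gravity in \cite{BKS,BKSflow}, the UV value of $\lambda$ can lie anywhere in the unitary range, including arbitrarily close to one, and the gravitational potential needs no tuning.

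The result has definite limits. Like those of \cite{AF2,BKS,BKSflow}, it concerns the one-loop flow of marginal couplings. The matter couplings must be chosen on $\cS$, and we make no claim for generic ones or for other values of $n$. The cubic potential is unbounded below, as in \cite{MW}, so stability is meant perturbatively. The long-wavelength instability which relevant operators cause in the projectable theory \cite{Ren} is not addressed. It would be interesting to know whether fermions and gauge fields can be made to outrun the gravitons in the same way.

\end{document}
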